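\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\BV}{\mathfrak{B}}
\newcommand{\mt}{\mathsf{t}}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{cor}[lema]{Corollary}

\begin{document}

\title{On non-semisimple modular categories of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fusion rules, Cartan matrices and twists of the non-semisimple modular categories over $\C$ with at most three simple objects. There are exactly two sets of fusion rules. They come from the small quantum groups of $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ at a cube root of unity, and their Frobenius--Perron dimensions are $27$ and $2187$. The proof evaluates the torus link $T(2,2m)$ in two ways with the modified trace. As a consequence, a non-semisimple factorizable ribbon Hopf algebra with at most three simple modules has dimension $27$ or $2187$.
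\end{abstract}

\maketitle

\section{Introduction}

The classification by rank, that is, by the number of simple objects, is a central problem about semisimple modular categories. The first cases were settled by Ostrik \cite{O1,O2} and by Rowell, Stong and Wang \cite{RSW}. Bruillard, Ng, Rowell and Wang \cite{BNRW} proved that each rank contains only finitely many of them. Without semisimplicity this finiteness fails in rank four, where the symplectic fermion categories have unbounded dimension \cite{FGR}. Chang, Kolt, Wang and Zhang \cite{CKWZ} proposed a low-rank classification of non-semisimple modular categories. The first case is rank three, which contains the small quantum group of $\mathfrak{sl}_2$ at a cube root of unity.

We solve this case at the level of fusion rules, Cartan matrices and twists. Let $\cC$ be a non-semisimple modular category over $\C$ of rank at most three. We prove the following statements.

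\begin{enumerate}
\item[(I)] $\cC$ has exactly three simple objects $\one$, $X$, $Q$, and only $Q$ is projective. The twist of $X$ is $1$ and the twist of $Q$ is a primitive cube root of unity.
\item[(II)] The data of $\cC$ are those of one of the two columns below.
\end{enumerate}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 & \text{type }A_1 & \text{type }A_2\\ \hline
\FP X,\ \FP Q & 2,\ 3 & 7,\ 27\\
\dim X & -1 & -2\\
X^2 & 1+Q & 8+2X+Q\\
XQ & 2+2X & 36+18X+Q\\
Q^2 & 2+2X+Q & 108+54X+9Q\\
{[P_\one]} & 2+2X & 72+36X\\
{[P_X]} & 2+2X & 36+18X\\
\FP\cC & 27 & 2187
\end{array}
\]
Here $P_L$ is the projective cover of $L$, and the last six rows but one are identities in the Grothendieck ring.
\begin{enumerate}
\item[(III)] Both columns occur, each with either primitive cube root as the twist of $Q$.
\end{enumerate}

In particular, four is the smallest rank in which the dimension of a modular category is unbounded. We assume no integrality and no fiber functor. We do not prove that a category is determined up to equivalence by these data.

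\

Our starting point is the work of Gainutdinov and Runkel \cite{GR}, which provides a simple projective object and a modified trace. The arguments in Section \ref{sec:ring} are a special case of those that Etingof, Gelaki, Nikshych and Ostrik use to study the Frobenius--Perron object \cite{EGNO26,EN}. They leave infinitely many numerical possibilities. The parameter that has to be controlled is the nilpotent part $z$ of the twist.

To control it, we rotate the tensor power $Q^{\ot m}$. The closure of the rotation and its braid axis form the torus link $T(2,2m)$. Comparing the two pictures of this link expresses the traces of the rotation through two polynomials, the modified traces of $e^{uz}$ on the non-simple indecomposable projectives. Since these traces are sums of roots of unity, both polynomials are forced to be built from one monomial $u^s$. The second Frobenius--Schur indicator of $Q$ then gives the equation $2^s+1=3^j$, or an analogous equation in a case that we exclude separately. Its two solutions are the two columns.

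Decomposing a cable by the eigenvalues of the rotation goes back to Rosso and Jones \cite{RJ}. The Galois and congruence arguments for rotation traces are modelled on the semisimple ones of Kashina, Sommerh\"auser and Zhu \cite{KSZ} and of Ng and Schauenburg \cite{NS}.

\

Section \ref{sec:prelim} collects the results that we quote. We describe the Grothendieck ring in Section \ref{sec:ring} and the rotations in Section \ref{sec:rot}. Statements (I) and (II) are proved in Section \ref{sec:class}, and (III) in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{EGNO} for finite tensor categories. A \emph{modular category} is a finite ribbon category over $\C$ with non-degenerate braiding. Throughout, $\cC$ is a non-semisimple modular category with braiding $c$ and twist $\theta$. We write $\dim$ for the categorical dimension of an object and $\dim_\C$ for the dimension of a vector space.

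Let $\Gr$ be the complexified Grothendieck ring of $\cC$, which is commutative. Let $K$ be the vector space whose basis is the set of indecomposable projective objects. The tensor product makes $K$ a $\Gr$-module, and the multiplicity of $P_L$ in $P_{L'}\ot Y$ is $[L\ot Y^*:L']$.

\subsection{Quoted results}

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Projective objects are injective and have categorical dimension zero. Moreover $\Ext^1(\one,\one)=0$. The element $R=\sum_L\FP(L)[P_L]$ of $\Gr$ satisfies $xR=\FP(x)R$ for all $x\in\Gr$, and $\FP R=\FP\cC$. See \cite[Section 2]{EO}.
\item\label{P2} The eigenvalues of $\theta$ are roots of unity \cite{E}.
\item\label{P3} $\cC$ contains a simple projective object \cite{GR}.
\item\label{P4} Let $\rho(Y)_V\in\End(V)$ be the partial trace over $Y$ of the double braiding of $Y$ and $V$. Then $\rho:\Gr\to\End(\id_\cC)$ is an injective algebra map \cite[Corollary 2.12]{GR}.
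\item\label{P5} There is a modified trace $\mt_P:\End(P)\to\C$, defined for $P$ projective. It is cyclic and compatible with partial traces, and the pairings $\Hom(P,P')\times\Hom(P',P)\to\C$ that it defines are non-degenerate \cite{GR}. Cutting open a projective component and applying $\mt$ gives an isotopy invariant of colored framed links, independent of the cut \cite{GKP,DGGPR}.
\end{enumerate}
By \ref{P5} the Cartan matrix is symmetric, and $\mt_V(\id)\neq0$ if $V$ is simple and projective.

For a simple object $W$, let $\omega_W$ be the character of $\Gr$ given by $\rho(x)_W=\omega_W(x)\id_W$. Thus $\omega_\one=\dim$. Let $F\in\End(V)$ have generalized eigenobjects $V_\lambda$. Partial traces are additive on $F$-stable exact sequences. Hence the closure of $F$, encircling a strand colored by $W$, acts on $W$ by
\begin{equation}\label{eq:additive}
\textstyle\sum_\lambda\lambda\,\omega_W(V_\lambda).
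\end{equation}

\subsection{Rotations}
For an object $V$ and $m\ge1$ we put
\[
\sigma_m=(\theta_V\ot\id)\circ c_{V^{\ot(m-1)},V}\in\End(V^{\ot m}),\qquad\text{so that}\quad\sigma_m^m=\theta_{V^{\ot m}}.
\]
Precomposition with $\sigma_2$ is an involution of $\Hom(V\ot V,\one)$. Its trace is the Frobenius--Schur indicator $\nu(V)$. If $L$ is simple and self-dual, then
\begin{equation}\label{eq:nu}
\nu(L)=\pm1,\qquad |\nu(P_L)|\le\dim_\C\Hom(P_L\ot P_L,\one)=[P_L:L].
\end{equation}

\section{The Grothendieck ring}\label{sec:ring}

From now on $\cC$ has rank at most three.

Since $\one$ is not projective, there is a simple object $X$ with $\Ext^1(\one,X)\neq0$. By \ref{P1}, $X$ is neither $\one$ nor projective. By \ref{P3} there is a third simple object $Q$, which is projective. Therefore the rank is three, all simple objects are self-dual, and the blocks are $\{\one,X\}$ and $\{Q\}$. We call the first one the principal block. The twist is unipotent on it, so $\theta_X=1$. We write $\vartheta=\theta_Q$ and normalize $\mt_Q(\id)=1$.

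\begin{lema}\label{le:characters}
The only characters of $\Gr$ are $\dim$ and $\omega_Q=\FP$. Both take integer values on objects.
\end{lema}

\begin{proof}
The finite-dimensional commutative algebra $\End(\id_\cC)$ has one character for each block. By \ref{P4}, every character of $\Gr$ is the restriction of one of them, so it is $\dim$ or $\omega_Q$. Since $\dim Q=0$, we get $\FP=\omega_Q$. The values on objects are algebraic integers. The Galois group permutes the two characters, and only one of them vanishes on $Q$. Hence it fixes both.
\end{proof}

We introduce the integers
\begin{gather*}
k=-\dim X,\qquad v=[P_X:X],\qquad e=\FP Q,\\
w=k+\FP X,\qquad N=\FP\cC,
\end{gather*}
and the element $y=k+X\in\Gr$. Projective objects have dimension zero and the Cartan matrix is symmetric. Therefore
\begin{equation}\label{eq:cartan}
[P_X]=vy,\qquad[P_\one]=kvy,\qquad R=vw\,y+eQ,\qquad N=vw^2+e^2 .
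\end{equation}
In particular $k\ge1$, because $[P_\one:X]\neq0$. Finally we set
\[
g=N/e^2>1,\qquad \beta=e/g,\qquad h=w/g,\qquad\gamma=h^2/\beta,
\]
and $\kappa=P_\one-kP_X=\sum_L\dim(L)P_L\in K$.

\begin{lema}\label{le:fusion}
The numbers $\beta$, $h$, $\gamma$ are positive integers, $k\le h$ and $vh^2=(g-1)\beta^2$. In $\Gr$ we have
\[
y^2=(g-1)h\,y+\gamma Q,\qquad yQ=\gamma v\,y+hQ,\qquad Q^2=R/g=vh\,y+\beta Q.
\]
In $K$ we have
\[
Q\cdot y=\gamma P_X+hQ,\qquad Q\cdot Q=\kappa+hP_X+\beta Q,\qquad\kappa\cdot y=\kappa\cdot Q=0.
\]
\end{lema}

\begin{proof}
The idempotent $R/N$ splits $\Gr$ as $\C R\times\ker\FP$. The second factor has dimension two and only one character, so its radical has square zero. Thus any $x,x'\in\ker\dim$ satisfy $xx'=\FP(x)\FP(x')R/N$. This applies to $y$ and $Q$, and together with \eqref{eq:cartan} it gives all the stated relations in $\Gr$ and the formula for $vh^2$. The numbers $\beta$, $h-k$ and $\gamma$ are the multiplicities of $Q$ in $Q^2$, $XQ$ and $X^2$.

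The multiplicity of $P_L$ in $Q\cdot x$ is $[Lx:Q]$, which gives the first two formulas in $K$. Its multiplicity in $\kappa\cdot x$ is $[Lx:\one]-k[Lx:X]=\dim L\dim x$, which gives the last one.
\end{proof}

\section{Rotations and torus links}\label{sec:rot}

Let $z\in\End(\id_\cC)$ be the nilpotent logarithm of $\theta$ on the principal block, and zero on $Q$. We define linear forms on $K$ by
\[
\tau_u(P)=\mt_P(\exp(uz))\quad(u\in\C),\qquad T_m(P)=\mt_P(\theta^m)\quad(m\in\Z).
\]
The first is a polynomial in $u$. We have $T_m=\tau_m$ on $P_\one$ and $P_X$, while $\tau_u(Q)=1$ and $T_m(Q)=\vartheta^m$.

The operator $r_m=\sigma_m\exp(-z/m)$ on $V^{\ot m}$ satisfies $r_m^m=1$ on the principal component and $r_m^m=\vartheta$ on the $Q$-isotypic component. By \ref{P2} it has finite order. Its eigenobjects $(V^{\ot m})_\lambda$ are the generalized eigenobjects of $\sigma_m$. For $P$ projective we put
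\[
\psi^m(P)=\textstyle\sum_\lambda\lambda\,(P^{\ot m})_\lambda\in K.
\]
The coefficient of $P_L$ in $\psi^m(P)$ is the trace of $r_m$, or equally of $\sigma_m$, on $\Hom(P^{\ot m},L)$. It is a sum of roots of unity. For $m=2$ and $L=\one$ it is $\nu(P)$.

\subsection{Two pictures of one link}

\begin{lema}\label{le:link}
Let $V$ be an object and $L$ a simple object.
\begin{enumerate}[label=(\roman*)]
\item If $V$ is projective, then $\mt_{V^{\ot m}}(\rho(L)\sigma_m)=\theta_L^{-m}\,T_m(V\ot L)$.
\item In general, $\sum_\lambda\lambda\,\FP (V^{\ot m})_\lambda=\vartheta^{-m}\,T_m(V\ot Q)$.
\end{enumerate}
\end{lema}

\begin{proof}
Consider the closure of $\sigma_m$ together with its braid axis, which we frame by zero and color by $L$. The first component is the $(m,1)$ curve on the standard torus, with the framing $m$ given by the torus. Seen from the complementary solid torus, it runs once along the axis and $m$ times around it. So the link is also the closure of
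\[
(\theta_V^m\ot\id_L)(c_{L,V}c_{V,L})^m=\theta_L^{-m}\,\theta_{V\ot L}^m .
\]
If $V$ or $L$ is projective, its invariant is therefore $\theta_L^{-m}T_m(V\ot L)$. Cutting the first picture at $V$ gives (i). Taking $L=Q$ and cutting at the axis gives (ii), by \eqref{eq:additive} and Lemma \ref{le:characters}.
\end{proof}

\begin{prop}\label{prop:system}
Let $P$ be projective and write $\psi^m(P)=a\kappa+bP_X+c'Q$. Then
\begin{align}
a\,\tau_{1/m}(\kappa)+b\,\tau_{1/m}(P_X)+c'&=T_m(P),\label{eq:1}\\
Nc'&=vw\,T_m(P\cdot y)+e\,\vartheta^{-m}T_m(P\cdot Q),\label{eq:2}\\
vw\,b+e\,c'&=\vartheta^{-m}T_m(P\cdot Q).\label{eq:3}
\end{align}
\end{prop}

\begin{proof}
On $(P^{\ot m})_\lambda$ we have $\sigma_m=\lambda\exp(z/m)$. So \eqref{eq:1} is Lemma \ref{le:link}(i) for $L=\one$. The idempotent $\rho(R/N)$ is the projection onto the block of $Q$, because $\FP R=N$ and $\dim R=0$. Hence $Nc'=\mt(\rho(R)\sigma_m)$, and \eqref{eq:2} follows from Lemma \ref{le:link}(i) and \eqref{eq:cartan}. Finally, \eqref{eq:3} is Lemma \ref{le:link}(ii), since $\FP\kappa=0$.
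\end{proof}

\subsection{The rotations of $Q$}
We write $\psi^m(Q)=a_m\kappa+b_mP_X+c_mQ$ and define the polynomials
\[
f(u)=\frac h\beta\,\tau_u(P_X),\qquad\varphi(u)=\frac1\beta\,\tau_u(\kappa+hP_X).
\]
Then $\tau_u(\kappa)=\beta(\varphi-f)(u)$, and Lemma \ref{le:fusion} gives
\[
T_m(Q\cdot y)=h\,(f(m)+\vartheta^m),\qquad T_m(Q\cdot Q)=\beta\,(\varphi(m)+\vartheta^m).
\]
For a simple object $L$ we have $T_0(Q\ot L)=\dim L$ and $T_1(Q\ot L)=\vartheta\theta_L\FP L$. Thus
\begin{equation}\label{eq:values}
f(0)=\varphi(0)=-1,\qquad f(1)=(g-1)\vartheta .
\end{equation}

Let $n$ be the order of $\vartheta$. For $j$ modulo $n$ we put
\[
B_j=\vartheta^{-j}\varphi+1-\vartheta^j-f,\qquad C_j=(g-1)(f+\vartheta^j)+\vartheta^{-j}\varphi+1 .
\]
We have $vwh/N=(g-1)/g^2$, $e\beta/N=1/g^2$ and $vw=(g-1)g\beta^2/h$. With these values, Proposition \ref{prop:system} for $P=Q$ reads
\begin{gather}
c_m=\frac{C_m(m)}{g^2},\qquad b_m=\frac{h\,B_m(m)}{g^2\beta},\label{eq:bc}\\
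g^2\beta\,a_m\,(\varphi-f)(1/m)=g^2\vartheta^m-C_m(m)-B_m(m)f(1/m).\label{eq:a}
\end{gather}

\begin{lema}\label{le:rational}
The polynomials $\vartheta^{-1}C_1$ and $B_j$, for $j$ prime to $n$, have rational coefficients. Moreover $g=2-\vartheta-\vartheta^{-1}$.
\end{lema}

\begin{proof}
Let $F$ be the field generated by $\vartheta$ and the coefficients of $f$ and $\varphi$. The algebraic numbers in $F$ form a number field. Almost every prime $p$ is unramified in it, and then $F\cap\Q(\zeta_p)=\Q$.

For such a prime, $b_p$ lies in $\Z[\zeta_p]$, and it lies in $F$ by \eqref{eq:bc}. So $b_p\in\Z$. If moreover $p\equiv1\pmod n$, then $\vartheta^{-1}c_p$ is the trace of the operator $\vartheta^{-1}r_p$ on $\Hom(Q^{\ot p},Q)$, whose $p$-th power is $1$. So $\vartheta^{-1}c_p\in\Z$ as well. By Dirichlet's theorem the polynomials in the statement take rational values at infinitely many integers. This proves the first claim.

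Let $p\equiv1\pmod n$ be large. The integer $\vartheta^{-1}c_p$ is congruent modulo $p$ to $[Q^{\ot p}:Q]=e^{p-1}/g$, hence to $1/g$. By \eqref{eq:bc} it is also congruent to $\vartheta^{-1}C_1(0)/g^2$. Since this holds for infinitely many $p$, we get $C_1(0)=g\vartheta$. By \eqref{eq:values} this is the second claim.
\end{proof}

\section{The classification}\label{sec:class}

\subsection{The twist}

\begin{lema}\label{le:q}
There is a polynomial $q\in\Q[u]$ with $q(0)=0$ and $q(1)=1$ such that one of the following holds. In the formulas, $q_m=q(m)$ and $q'_m=q(1/m)$.
\begin{enumerate}[label=(\alph*)]
\item $n=3$ and $g=3$. With $\iota=\vartheta-\vartheta^{-1}$, we have $f=-1+\iota q$ and $\varphi=-1-2\iota q$. If $m\equiv\epsilon\pmod3$ with $\epsilon=\pm1$, then
\[
9\beta\,a_m\,q'_m=(1-\epsilon q_m)(q'_m-\epsilon),\qquad 3\beta\,b_m=h\,(1-\epsilon q_m).
\]
\item $\vartheta=-1$ and $g=4$. We have $f=-1-2q$, $\varphi=-1+6q$ and
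\[
16\beta\,a_m\,q'_m=\begin{cases}(1-q_m)(q'_m-1)&\text{if $m$ is odd,}\\ 2+q_m+2q_mq'_m&\text{if $m$ is even.}\end{cases}
\]
\end{enumerate}
\end{lema}

\begin{proof}
The number $g=2-\vartheta-\vartheta^{-1}$ is rational and greater than $1$. Hence $n\in\{2,3,4\}$. If $n=4$, then $B_1+B_3=2-2f$ has rational coefficients, whereas $f(1)=\vartheta$ by \eqref{eq:values}. So $n\ne4$.

Let $n=3$. Then $\iota^2=-3$ and $\vartheta=(-1+\iota)/2$. Since $B_1-B_2=-\iota(\varphi+1)$ is rational, $\varphi=-1-2\iota q$ for some $q\in\Q[u]$. From the definitions,
\[
\vartheta^{-1}C_1=3\vartheta\varphi+\vartheta^{-1}(3-2B_1).
\]
The coefficient of $\iota$ on the right is $3q-3+B_1$, and it must vanish. Thus $B_1=3-3q$, which gives $f=-1+\iota q$. For $m\equiv\epsilon\pmod 3$ we obtain $B_m=3(1-\epsilon q)$ and $C_m=3\vartheta^m(1+2\epsilon q)$. Substituting in \eqref{eq:bc} and \eqref{eq:a} gives (a).

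Let $n=2$. Since $B_1$ and $C_1$ are rational, so are $f$ and $\varphi$. Take $m=2p$ with $p$ an odd prime. The eigenvalues of $r_m$ on $\Hom(Q^{\ot m},Q)$ have the form $\pm\sqrt{-1}\,\zeta_p^j$, so $c_m\in\sqrt{-1}\,\Q(\zeta_p)$. But $c_m$ is rational by \eqref{eq:bc}, and $\sqrt{-1}\notin\Q(\zeta_p)$. Hence $c_m=0$ for all such $m$, and
\[
C_0=3(f+1)+\varphi+1=0.
\]
We may therefore write $f=-1-2q$ and $\varphi=-1+6q$. Then $B_0=8q$, $B_1=4(1-q)$ and $C_1=-4(1+3q)$. Substituting in \eqref{eq:a} gives (b).

In both cases the values $q(0)$ and $q(1)$ follow from \eqref{eq:values}.
\end{proof}

\subsection{The nilpotent part of the twist}

\begin{prop}\label{prop:monomial}
We have $q=u^s$ for some $s\ge 1$. In case \emph{(a)}, $(s,\beta)$ is $(1,1)$ or $(3,9)$. In case \emph{(b)}, $(s,\beta)=(2,2)$.
\end{prop}

\begin{proof}
For large $m$ we have $q'_m\neq0$. Then, in each of the residue classes considered in Lemma \ref{le:q}, $a_m$ is the value at $m$ of a function in $\Q(x)$. It is also an algebraic integer, hence an integer. A rational function over $\Q$ with integer values at infinitely many integers is a polynomial.

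Suppose that $q(1/\xi)=0$ for some $\xi\in\C^\times$. The right-hand sides of the formulas for $a_m$ in Lemma \ref{le:q} must then vanish when $m$ is replaced by $\xi$. In case (a) this gives $q(\xi)=1$ and $q(\xi)=-1$. In case (b) it gives $q(\xi)=1$ and $q(\xi)=-2$. Both are absurd. So $q$ has no non-zero root, and $q=u^s$ with $s\ge1$.

In case (a) we now have
\[
a_m=\frac{(m^s-\epsilon)^2}{9\beta}\qquad\text{for all }m\equiv\epsilon\pmod 3 .
\]
If a prime $\ell\neq3$ divided $\beta$, then $a_\ell$ would not be an integer. So $\beta$ is a power of $3$. Since $a_2=\nu(Q)=\pm1$, we get $9\beta=(2^s+1)^2$, and hence $2^s+1=3^j$ for some $j$. The value $s=2$ is not a solution. If $s\ge3$, then $j$ is even by reduction modulo $8$, and $(3^{j/2}-1)(3^{j/2}+1)=2^s$ forces $j=2$. Thus $s=1$ or $s=3$.

In case (b) we have $a_m=(m^s-1)^2/16\beta$ for odd $m$. In the same way, $\beta$ is a power of $2$. Now $a_2=\pm1$ reads $16\beta=2^s(2^s+4)$. So $2^s+4$ is a power of $2$, whence $s=2$ and $\beta=2$.
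\end{proof}

The exponent $s$ also bounds the Cartan matrix from below.

\begin{lema}\label{le:bounds}
We have $v\ge s+1$ and $\nu(P_\one)-k\,\nu(P_X)=4^s$. In particular, $4^s\le k(k+1)v$.
\end{lema}

\begin{proof}
Since $f$ has degree $s$, the nilpotent endomorphism $z$ of $P_X$ satisfies $z^s\neq0$. Hence $v=\dim_\C\End(P_X)\ge s+1$.

Write $\psi^2(P_\one)-k\,\psi^2(P_X)=a\kappa+bP_X+c'Q$, so that $a=\nu(P_\one)-k\nu(P_X)$. By linearity, Proposition \ref{prop:system} holds for these coefficients with $\kappa$ in place of $P$. As $\kappa\cdot y=\kappa\cdot Q=0$, equations \eqref{eq:2} and \eqref{eq:3} give $b=c'=0$. Then \eqref{eq:1} reads $a\,\tau_{1/2}(\kappa)=\tau_2(\kappa)$. But $\tau_u(\kappa)=\beta(\varphi-f)(u)$ is a non-zero multiple of $u^s$, so $a=4^s$. The last inequality follows from \eqref{eq:nu} and \eqref{eq:cartan}.
\end{proof}

\begin{lema}\label{le:no b}
Case \emph{(b)} does not occur.
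\end{lema}

\begin{proof}
Here $h^2=2\gamma$ and $vh^2=12$, so $h=2$, $\gamma=2$ and $v=3$. We have $16\le3k(k+1)$ and $k\le h$, so $k=2$ and $\FP X=6$. By Lemma \ref{le:bounds},
\[
2\nu(P_X)=\nu(P_\one)-16\le12-16.
\]
Now $\nu(P_X)$ is the trace of an involution of a three-dimensional space. Hence $\sigma_2$ acts by $-1$ on all of $\Hom(P_X\ot P_X,\one)$. This space contains $\Hom(X\ot X,\one)$ as a $\sigma_2$-stable subspace, so $\nu(X)=-1$.

On the other hand, Lemma \ref{le:fusion} gives $X^2=8+2X+2Q$ and $Q\ot X\simeq P_X^{\oplus2}$. The eigenvalues of $\sigma_2$ on $X\ot X$ are $\pm1$ on the principal component and $\pm\sqrt{-1}$ on $Q^{\oplus 2}$. Let $M_\pm$ be the generalized eigenobjects for $\pm1$. Then $\FP M_++\FP M_-=20$. Taking real parts in Lemma \ref{le:link}(ii), we get
\[
\FP M_+-\FP M_-=2\,\tau_2(P_X)=2f(2)=-18 .
\]
Thus $\FP M_+=1$, that is, $M_+\simeq\one$. The projection $X\ot X\to M_+$ shows that $\nu(X)=1$, a contradiction.
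\end{proof}

\subsection{The main result}

\begin{theorem}\label{teo:main}
Every non-semisimple modular category over $\C$ of rank at most three satisfies \emph{(I)} and \emph{(II)}.
\end{theorem}

\begin{proof}
Statement (I) follows from Section \ref{sec:ring} and Lemmas \ref{le:q} and \ref{le:no b}. We have $g=3$ and $vh^2=2\beta^2$, and Proposition \ref{prop:monomial} leaves two cases.

Let $(s,\beta)=(1,1)$. Then $h=1$, $v=2$, $\gamma=1$ and $k=1$.

Let $(s,\beta)=(3,9)$. Then $h^2=9\gamma$ and $vh^2=162$, so $(h,v)$ is $(3,18)$ or $(9,2)$. The second pair contradicts $v\ge s+1$. Thus $h=3$, $v=18$, $\gamma=1$ and $k\le3$. The inequality $64\le18k(k+1)$ excludes $k=1$. By Lemma \ref{le:q}, the coefficient of $P_X$ in $\psi^2(Q)$ is $b_2-ka_2=1-k$, and so it is non-zero. Hence $P_X$ is a direct summand of $Q\ot Q$. Its multiplicity there is $h-k$, so $k=2$.

In both cases $\FP Q=3\beta$ and $\FP X=3h-k$. The remaining entries of the table are given by \eqref{eq:cartan} and Lemma \ref{le:fusion}.
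\end{proof}

\begin{cor}
Let $H$ be a finite-dimensional factorizable ribbon Hopf or quasi-Hopf algebra over $\C$ with at most three simple modules. If $H$ is not semisimple, then either $H$ has dimension $27$ and simple modules of dimensions $1,2,3$, or $H$ has dimension $2187$ and simple modules of dimensions $1,7,27$. \qed
\end{cor}

\section{Examples}\label{sec:examples}

We now prove (III). Let $G=\langle x\rangle$ be cyclic of order $3$, let $\zeta$ be a primitive cube root of unity, and define a character of $G$ by $\chi(x)=\zeta$. For $r\in\{1,2\}$, let $V_r$ be the $r$-dimensional Yetter--Drinfeld module concentrated in degree $x$ on which $G$ acts by $\chi$. Its braiding is of Cartan type $A_r$. The Nichols algebra $\BV(V_r)$ is, up to a twist, the positive part of the small quantum group of $\mathfrak{sl}_{r+1}$. It has dimension $3$ for $r=1$ and $27$ for $r=2$ \cite{AS}.

Let $\mathcal{D}_r$ be the Drinfeld double of $H_r=\BV(V_r)\#\C G$. It is factorizable and not semisimple. It is ribbon by the criterion of Kauffman and Radford \cite{KR}, because the groups of group-like elements of $H_r$ and $H_r^*$ and the square of the antipode all have odd order. The simple $\mathcal{D}_r$-modules are parametrized by their highest weights, which are the nine elements of $G\times\widehat G$ \cite{RS}.

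The weights $(x^a,\chi^{-a})$ have trivial double braiding with $V_r$, so they are one-dimensional $\mathcal{D}_r$-modules. They span a pointed subcategory $\mathcal{P}$ of rank three, with braiding $\zeta^{-aa'}$. This braiding is non-degenerate. By M\"uger's decomposition theorem, in the non-semisimple form of \cite{LW},
\[
\operatorname{Rep}\mathcal{D}_r\simeq\mathcal{P}\boxtimes\cC_r
\]
for a modular category $\cC_r$. This category is non-semisimple of rank three, and
\[
\FP\cC_r=\tfrac13(\dim_\C H_r)^2=\begin{cases}27&\text{if }r=1,\\2187&\text{if }r=2.\end{cases}
\]
By Theorem \ref{teo:main}, its data are those in the column $A_r$. Reversing the braiding inverts the twist of $Q$, so both primitive cube roots occur.

\end{document}
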